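\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dint}{\,{\rm d}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Consistency in HMMs with inhomogeneous noise]{Consistency in hidden Markov models with inhomogeneous noise: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study likelihood estimation in finite state hidden Markov models observed through noise that fades over time. Diehn, Munk and Rudolf stated a strong consistency theorem for this setting. We show that it is false as stated, and we prove it with one tail condition in place of four of its eight hypotheses. The original hypotheses imply the tail condition whenever the ergodic theorem used in the original argument is valid. They also imply it if their logarithmic moments are taken of any order greater than two; order two is not enough. The proof rests on the submultiplicativity of a Hellinger affinity and needs no entropy rates. It covers the Poisson and linear Gaussian models however slowly the noise fades.
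\end{abstract}

\maketitle

\section{Introduction}
\noindent
\emph{Motivation.}
In a hidden Markov model (HMM) a Markov chain $X$ is seen through conditionally independent variables $Y_n$, whose law given $X_n$ does not change with time. Recordings of ion channels under a rising voltage depart from this model, because the measured conductivity carries an extra error that shrinks during the experiment. For such data Diehn, Munk and Rudolf \cite{DMR} introduced the \emph{doubly hidden Markov model} (DHMM). Here $Y_n$ is hidden too, and one observes a perturbed version $Z_n$. The quasi-maximum likelihood estimator (QMLE) treats $Z_n$ as if it were $Y_n$, whereas the maximum likelihood estimator (MLE) requires the law of the perturbation. According to \cite[Theorem~1]{DMR}, the QMLE is strongly consistent under eight conditions, which we recall in Section~\ref{sec:cond}.

\emph{Main result.}
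That theorem cannot be proved as it stands. Theorem~\ref{thm:false} gives a model that satisfies all eight conditions and in which the QMLE converges almost surely to a wrong parameter. What is missing is a bound on the influence of a few extreme observations. We formulate such a bound as condition (T) and prove the corrected statement, Theorem~\ref{thm:main}. It relates to the original one as follows.
\begin{enumerate}[label=\arabic*.)]
\item It has the same conclusion, and it covers every model of \cite[Theorem~1]{DMR} for which the ergodic theorem invoked in the proof there is true.
\item It contains the original statement with the first moments in (H1) and (H2) raised to any order greater than two. With second moments that statement is still false.
\item It needs no coupling of $Y$ and $Z$. Both applications in \cite{DMR} therefore hold without their assumptions on the rate of decay of the noise.
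\end{enumerate}

The entire proof is Section~\ref{sec:proofs}, which can be read directly after Section~\ref{sec:main}. The likelihoods of a wrong parameter and of the true one have Hellinger affinity less than one on some finite block. This remains so for a truncated envelope over a neighborhood of the wrong parameter. The affinity is submultiplicative, so it decays exponentially. Passing from $Y$ to $Z$ costs a subexponential factor, and (T) removes the truncation. The deepest tool is Birkhoff's theorem, applied to finitely many indicator functions of the stationary process $Y$.

\emph{Literature review and connection to our work.}
For homogeneous HMMs, consistency is due to Baum and Petrie \cite{BP}, Leroux \cite{Ler} and, in great generality, Douc, Moulines, Olsson and van Handel \cite{DMOH}. The argument of \cite{DMR} combines the entropy rate and separation results of \cite{DMOH} with asymptotic mean stationarity and Barron's Shannon--McMillan--Breiman theorems \cite{Bar}. We use none of these results. In particular, the homogeneous finite state theorem is not an input but the special case $Z=Y$. Leh\'ericy and Touron \cite{LT} treat a different inhomogeneity, namely polynomial trends. We know of no earlier correction or alternative proof of the theorem of \cite{DMR}.

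Several ideas are borrowed. The covering argument is Wald's \cite{Wald}. Submultiplicative likelihoods appear in \cite{Ler,DMOH}, and \cite{DMOH} separates parameters by empirical frequencies. The link between singularity and affinity goes back to Kakutani \cite{Kak} and Kraft \cite{Kra}. For finite alphabets, Kiefer and Sistla \cite{KS} showed that mutually singular HMMs can be distinguished with exponentially small error. Lemma~\ref{lem:tame} is essentially from \cite{DMR} and is reproved here; our use of it is a change of measure of the kind Kleijn \cite{Kle} calls remote contiguity. The counterexample adapts Ferguson's triangular spikes \cite{Fer}.

\section{Setup and notation}
\noindent
The setting is that of \cite{DMR}. Let $S=\{1,\dots,K\}$, let $(G,m)$ be a Polish space with a $\sigma$-finite Borel measure $\lambda$, and let $\Theta\subset\R^d$ be compact. Under $\P^\nu_\theta$ the process $X=(X_n)_{n\in\N}$ is a Markov chain on $S$ with transition matrix $P_\theta$ and $X_1\sim\nu$. Given $X$, the $Y_n$ are independent with $\lambda$-densities $f_\theta(X_n,\cdot)$, and the $Z_n$ are independent with $\lambda$-densities $f_{\theta,n}(X_n,\cdot)$. The law of $Y$ on $G^\N$ is $\P_\theta^{\nu,Y}$, or $\P_\theta^{s,Y}$ if $X_1=s$. The true parameter is $\theta^*$, the invariant distribution of $P_{\theta^*}$ is $\pi$, and we abbreviate $\P=\P^\pi_{\theta^*}$ and $\E=\E^\pi_{\theta^*}$.

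For a finite measure $\nu$ on $S$ and $z_{1:n}=(z_1,\dots,z_n)\in G^n$ put
\[
q_\theta^\nu(z_{1:n})=\sum_{x\in S^n}\nu(x_1)\prod_{i=1}^n f_\theta(x_i,z_i)\prod_{i=1}^{n-1}P_\theta(x_i,x_{i+1}).
\]
Define $p_\theta^\nu$ in the same way with $f_{\theta,i}(x_i,z_i)$ in place of $f_\theta(x_i,z_i)$. Under $\P^\nu_\theta$ these are the densities of $Y_{1:n}$ and $Z_{1:n}$ with respect to the product measure $\lambda^n$. If $\delta$ is the counting measure on $S$, $\nu$ is a probability measure and $\nu_{\min}=\min_s\nu(s)$, then
\begin{equation}\label{eq:init}
\nu_{\min}\,q_\theta^\delta\le q_\theta^\nu\le q_\theta^\delta,
\qquad
\nu_{\min}\,p_\theta^\delta\le p_\theta^\nu\le p_\theta^\delta .
\end{equation}

We write $\theta\sim\theta^*$ if $\P_\theta^{\mu,Y}=\P_{\theta^*}^{\pi,Y}$ for some invariant distribution $\mu$ of $P_\theta$. As in \cite{DMR,DMOH}, equivalent parameters are identified. Thus $\theta_n\to\theta^*$ means that the distance from $\theta_n$ to $[\theta^*]=\{\theta:\theta\sim\theta^*\}$ tends to zero. Ratios of densities are read with $0/0=0$ and $a/0=\infty$ for $a>0$. Suprema over parameters are taken of functions continuous in the parameter, so they reduce to countable suprema and are measurable.

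\section{Assumptions and main result}\label{sec:main}
\noindent
The QMLE and the MLE are arbitrary choices of
\[
\theta^{\rm QML}_{\nu,n}\in\operatorname*{arg\,max}_{\theta\in\Theta}q_\theta^\nu(Z_{1:n}),
\qquad
\theta^{\rm ML}_{\nu,n}\in\operatorname*{arg\,max}_{\theta\in\Theta}p_\theta^\nu(Z_{1:n}).
\]

\subsection{Structural conditions}\label{sec:cond}
We first list the conditions of \cite{DMR}, with their original labels. Call a sequence of measurable functions $\rho_n\colon G\to[0,\infty]$ \emph{tame} if there is a $k$ such that $\prod_{i<k}\rho_i(Z_i)<\infty$ $\P$-a.s.\ and the numbers
\[
\kappa_n=\max_{s\in S}\E[\rho_n(Z_n)\mid X_n=s],\qquad n\ge k,
\]
are finite and satisfy $\limsup_n\kappa_n\le1$.

\subsubsection*{Irreducibility and continuity of $X$}
\begin{enumerate}
\item[(P1)] $P_{\theta^*}$ is irreducible.
\item[(P2)] $P_\theta$ depends continuously on $\theta$.
\end{enumerate}

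\subsubsection*{Proximity of $Y$ and $Z$}
\begin{enumerate}
\item[(C1)] For some $p>1$, $\P(m(Z_n,Y_n)\ge\varepsilon\mid X_n=s)=O(n^{-p})$ for all $s$ and $\varepsilon>0$.
\item[(C2)] The sequence $\rho_n=\max_s f_{\theta^*,n}(s,\cdot)/f_{\theta^*}(s,\cdot)$ is tame.
\item[(C3)] Each $\theta\not\sim\theta^*$ has a neighborhood $\mathcal E_\theta$ for which the sequence
$\rho_n=\sup_{\theta'\in\mathcal E_\theta}\max_s f_{\theta',n}(s,\cdot)/f_{\theta'}(s,\cdot)$ is tame.
\end{enumerate}
The version of (C3) in \cite{DMR} also asks that the conditional expectations converge to one. We do not need this, but our counterexample satisfies it.

\subsubsection*{Well behaving HMM}
\begin{enumerate}
\item[(H1)] $\E|\log f_{\theta^*}(s,Y_1)|<\infty$ for all $s$.
\item[(H2)] Each $\theta\not\sim\theta^*$ has a neighborhood $U$ with $\E\sup_{\theta'\in U}\log^+f_{\theta'}(s,Y_1)<\infty$ for all $s$.
\item[(H3)] $f_\theta(s,z)$ and $f_{\theta,n}(s,z)$ are continuous in $\theta$ for all $s,z,n$.
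\item[(H4)] $\E|\log f_{\theta^*,n}(s,Z_n)|<\infty$ for all $s,n$.
\end{enumerate}

\subsubsection*{Tails of the observations}
The last condition does not appear in \cite{DMR}. Let $\bar f=\max_s f_{\theta^*}(s,\cdot)$, and for $U\subseteq\Theta$ set
\[
L_U(z)=\sup_{\theta'\in U}\max_{s\in S}\log^+\frac{f_{\theta'}(s,z)}{\bar f(z)}
\]
if $\bar f(z)>0$, and $L_U(z)=0$ otherwise. This is finite by (H3) and compactness.
\begin{enumerate}
\item[(T)] Each $\theta\not\sim\theta^*$ has a neighborhood $U$ such that for every $\varepsilon>0$ there is a constant $M\ge0$ with
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\bigl(L_U(Z_i)-M\bigr)^+\le\varepsilon\qquad\P\text{-a.s.}
\]
\end{enumerate}

\subsection{Consistency theorem}
The assertion of \cite[Theorem~1]{DMR} is that (P1), (P2), (C1), (C2) and (H1)--(H4) imply $\theta^{\rm QML}_{\nu,n}\to\theta^*$ almost surely. The requirement on $\nu$ there amounts to strict positivity, since (P1) makes $\pi$ strictly positive. We prove the following.

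\begin{thm}\label{thm:main}
Suppose that \textup{(P1), (P2), (C2), (H3)} and \textup{(T)} hold and that $\nu$ is a strictly positive distribution on $S$. Then $\theta^{\rm QML}_{\nu,n}\to\theta^*$ $\P$-a.s.
\end{thm}

\begin{coro}\label{cor:mle}
If \textup{(C3)} holds as well, then $\theta^{\rm ML}_{\nu,n}\to\theta^*$ $\P$-a.s.
\end{coro}

Some hypothesis beyond those of \cite{DMR} is unavoidable.

\begin{thm}\label{thm:false}
There is a DHMM with $\Theta=[-1,\frac12]$ and $[\theta^*]=\{-1\}$ that satisfies \textup{(P1), (P2), (C1)--(C3)} and \textup{(H1)--(H4)}, and in which both estimators converge $\P$-a.s.\ to $0$. Hence Theorem~1 and Corollary~1 of \cite{DMR} are false as stated.
\end{thm}

The next result, proved in Appendix~\ref{app}, serves to check (T). It is not used in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:T}
Suppose that \textup{(P1), (C2)} and \textup{(H3)} hold. Then \textup{(T)} holds if each $\theta\not\sim\theta^*$ has a neighborhood $U$ with one of the following properties.
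\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E L_U(Y_1)<\infty$, and $n^{-1}\sum_{i\le n}g(Z_i)\to\E g(Y_1)$ $\P$-a.s.\ for every measurable $g$ with $\E|g(Y_1)|<\infty$.
\item $\int_0^\infty\sup_{n\ge n_0}\P(L_U(Z_n)>t)\dint t<\infty$ for some $n_0$.
\item $\int_0^\infty\P(L_U(Y_1)>t)^{1/2}\dint t<\infty$.
\end{enumerate}
\end{prop}

\begin{remark}
Since
\[
L_U\le|\log f_{\theta^*}(1,\cdot)|+\sum_{s\in S}\sup_{\theta'\in U}\log^+f_{\theta'}(s,\cdot),
\]
conditions (H1) and (H2) give $\E L_U(Y_1)<\infty$. So the original statement is true in each of the following cases.
\begin{itemize}
\item The ergodic theorem \cite[Corollary~5]{DMR}, on which the original proof rests, is valid for the model. Then (a) applies. This includes $Z=Y$. It also includes all integer-valued models with the usual metric, where (C1) forces $Z_n=Y_n$ eventually.
\item The ratios $f_{\theta^*,n}/f_{\theta^*}$ are uniformly bounded. Then (b) applies.
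\item The variables in (H1) and (H2) have a finite moment of some order greater than two. Then (c) applies, by Markov's inequality.
\end{itemize}
\end{remark}

\section{Application}
\noindent
We revisit the two models of \cite[Section~4]{DMR}, assuming (P1) and (P2). In both, $Z_n=Y_n+\varepsilon_n$ with independent errors that are independent of $(X,Y)$, and (H3) is immediate. To check (C2) and (C3) it suffices to find $w\colon G\to[0,\infty)$, $t>0$ and positive numbers $\gamma_n\to0$ such that
\begin{equation}\label{eq:check}
\sup_{\theta,s}\frac{f_{\theta,n}(s,z)}{f_\theta(s,z)}\le e^{\gamma_nw(z)},
\qquad
D:=\sup_{n,s}\E\bigl[e^{tw(Z_n)}\mid X_n=s\bigr]<\infty .
\end{equation}
Indeed, once $\gamma_n\le t$, Jensen's inequality gives $\kappa_n\le D^{\gamma_n/t}\to1$. The constants $C$ below are uniform in $\theta$ by compactness.

\subsection{Poisson DHMM}
Let $f_\theta(s,\cdot)$ be the Poisson density with a mean $\mu_\theta^{(s)}>0$ that is continuous in $\theta$. Let $\varepsilon_n$ be Poisson with mean $\beta_n\to0$.

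\noindent\emph{To (C2) and (C3):} The ratio in \eqref{eq:check} is $e^{-\beta_n}(1+\beta_n/\mu_\theta^{(s)})^z\le e^{C\beta_nz}$. Given $X_n$, the variable $Z_n$ is Poisson with bounded mean. So \eqref{eq:check} holds with $w(z)=z$.

\noindent\emph{To (T):} We have $L_\Theta(z)\le-\log\bar f(z)\le C(1+z^2)$, so Proposition~\ref{prop:T}(c) applies.

\subsection{Multivariate linear Gaussian DHMM}
Let $f_\theta(s,\cdot)$ be a normal density whose mean and positive definite covariance $\Gamma=\Gamma_\theta^{(s)}$ are continuous in $\theta$. Let $\varepsilon_n\sim\mathcal N(0,\beta_n^2I)$ with $\beta_n\to0$.

\noindent\emph{To (C2) and (C3):} We have $\det(\Gamma+\beta_n^2I)\ge\det\Gamma$ and $\Gamma^{-1}-(\Gamma+\beta_n^2I)^{-1}\preceq\beta_n^2\Gamma^{-2}$. Given $X_n$, the vector $Z_n$ is normal with bounded mean and covariance. So \eqref{eq:check} holds with $w(z)=1+|z|^2$, $\gamma_n=C\beta_n^2$ and small $t$.

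\noindent\emph{To (T):} We have $L_\Theta(z)\le C(1+|z|^2)$, so Proposition~\ref{prop:T}(c) applies.

\begin{coro}
In both models the QMLE and the MLE are strongly consistent for every strictly positive $\nu$ and every sequence $\beta_n\to0$.
\end{coro}

For comparison, \cite{DMR} assumes $\beta_n=O(n^{-p})$, with $p>1$ in the Poisson case and $p>0$ in the Gaussian case.

\section{Discussion and limitations}
\noindent
We construct the counterexample, show that the moment condition (c) is sharp, and locate the faulty step in the original argument.

\subsection{A counterexample}\label{sec:counter}
Let $H\colon(0,1]\to[1,\infty)$ be continuous, nonincreasing and integrable. Let $0<b_n\le a_n\le1$ satisfy $a_n^2/b_n\to0$, which implies $a_n\to0$. Take $K=1$, so that states and initial distributions can be omitted. Take $G=[0,1]$ with Lebesgue measure, $\Theta=[-1,\frac12]$ and $\theta^*=-1$. With $w_\theta=\theta e^{-H(\theta)}$ define
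\[
f_\theta(y)=
\begin{cases}
1+(1+\theta)(y-\frac12), & -1\le\theta\le0,\\[3pt]
(1-\theta)(y+\frac12)+e^{H(\theta)}\bigl(1-|y-\theta|/w_\theta\bigr)^+, & 0<\theta\le\frac12 .
\end{cases}
\]
The last term is a spike of area $\theta$ supported in $[\theta/2,3\theta/2]$. Hence each $f_\theta$ is a probability density, and $f_\theta\ge\frac14$. Only $f_{\theta^*}$ is the uniform density, so $[\theta^*]=\{-1\}$.

Let $\tau_n(y)=b_ny/a_n$ for $y\le a_n$, and $\tau_n(y)=y$ otherwise. Under $\P_\theta$, toss independent coins with success probability $\theta^-=\max\{-\theta,0\}$. Put $Z_n=\tau_n(Y_n)$ on success and $Z_n=Y_n$ on failure. Under the true parameter $Z_n=\tau_n(Y_n)$ always; the coins matter only for the claim about the MLE. We get
\begin{equation}\label{eq:fn}
f_{\theta,n}(z)=(1-\theta^-)f_\theta(z)+\theta^-\Bigl[\frac{a_n}{b_n}f_\theta\Bigl(\frac{a_nz}{b_n}\Bigr)\mathbf 1_{[0,b_n]}(z)+f_\theta(z)\mathbf 1_{(a_n,1]}(z)\Bigr].
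\end{equation}
Under $\P$, the variable $Z_n$ lies in $[0,b_n]$ with probability $a_n$, and in $(a_n,1]$ otherwise. Conditions (P1) and (P2) are trivial.

\smallskip\noindent
\emph{To (C1)--(C3):} Since $|Z_n-Y_n|\le a_n$, the probability in (C1) is zero for large $n$. The ratio $f_{\theta,n}/f_\theta$ is identically one for $\theta\ge0$. For $\theta<0$ we have $\frac12\le f_\theta\le\frac32$, so the ratio is at most $3a_n/b_n$, and it equals one on $(a_n,1]$. The expectations in (C2) and (C3) therefore lie between $1-a_n$ and $1+3a_n^2/b_n$. They are finite and tend to one.

\smallskip\noindent
\emph{To (H1)--(H4):} The expectations in (H1) and (H4) equal $0$ and $a_n\log(a_n/b_n)$. The spike vanishes at $y$ unless $2y/3\le\theta\le2y$. Hence
\begin{equation}\label{eq:env}
\sup_{\theta\in\Theta}\log^+f_\theta(y)\le\log2+H(2y/3),\qquad 0<y\le1,
\end{equation}
which gives (H2). For fixed $y\in[0,1]$ the spike thus vanishes for all small $\theta>0$, so $\theta\mapsto f_\theta(y)$ is continuous at $0$. Continuity elsewhere is clear, and \eqref{eq:fn} completes the check of (H3).

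\smallskip
We need two likelihood bounds. If $i\le n$ and $0<Z_i\le\frac12$, then the parameter $\theta=Z_i$ puts the tip of its spike on $Z_i$, and
\begin{equation}\label{eq:low}
\log p_\theta(Z_{1:n})=\log q_\theta(Z_{1:n})\ge H(Z_i)-n\log4 .
\end{equation}
If $0<\eta<\frac12$ and $\theta\notin(0,\eta)$, then $\log f_\theta\le C_\eta:=\log 2+H(\eta)$, and so
\begin{equation}\label{eq:up}
\log q_\theta(Z_{1:n})\le C_\eta n,
\qquad
\log p_\theta(Z_{1:n})\le C_\eta n+\sum_{i\le n}\log(a_i/b_i).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:false}}]
Choose
\[
H(t)=t^{-3/4},\qquad a_n=n^{-4/5},\qquad b_n=n^{-3/2},
\]
so that $a_n^2/b_n=n^{-1/10}$. The probability that $Y_i>a_i$ for all $i\in[n/2,n]$ is at most $(1-a_n)^{n/2}\le\exp(-n^{1/5}/2)$, which is summable. So almost surely, for all large $n$, some $i\le n$ has $0<Z_i\le(n/2)^{-3/2}$. By \eqref{eq:low}, the maxima of both log-likelihoods are then at least $(n/2)^{9/8}-n\log4$. By \eqref{eq:up}, both are at most $C_\eta n+n\log n$ outside $(0,\eta)$. Hence, for every $\eta$, both estimators eventually lie in $(0,\eta)$.
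\end{proof}

\subsection{Moment assumption}
For a general $H$ as above put $\psi(u)=\P(H(Y_1)>u)^{1/2}$. Then the QMLE is strongly consistent for all admissible $(a_n),(b_n)$ \emph{if and only if} $\int_0^\infty\psi<\infty$.

Sufficiency follows from \eqref{eq:env}, Proposition~\ref{prop:T}(c) and Theorem~\ref{thm:main}. Conversely, let $\int_0^\infty\psi=\infty$. Then $\psi$ is positive and decreases to zero, and $\sum_n\psi(nj)/j=\infty$ for every $j\in\N$. Letting $j_n$ take the values $1,2,\dots$ on sufficiently long consecutive blocks, we obtain $j_n\to\infty$ with $\sum_n\psi(nj_n)/j_n=\infty$. Put
\[
b_n=\psi(nj_n)^2,\qquad a_n=\max\{b_n,\psi(nj_n)/j_n\}.
\]
Then $a_n^2/b_n=\max\{b_n,j_n^{-2}\}\to0$ and $\sum_na_n=\infty$. By the second Borel--Cantelli lemma, almost surely $0<Z_n<b_n$ infinitely often. For such $n$ we have $H(Z_n)>nj_n$, because $\{H>nj_n\}$ is an interval with endpoints $0$ and $b_n$. By \eqref{eq:low} and \eqref{eq:up}, the QMLE tends to $0$ along these $n$.

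For example, $H(t)=2t^{-1/2}/\log(e^2/t)$ is square integrable, while $\int_0^\infty\psi=\frac12\int_0^1H(t)t^{-1/2}\dint t=\infty$. Thus second moments in (H1) and (H2) do not rescue the original statement.

\subsection{Asymptotic mean stationarity}
The faulty step is \cite[Theorem~3]{DMR}, which asserts that (C1) makes the law of $Z$ asymptotically mean stationary, with the law of $Y$ as its stationary mean. Its proof shows weak convergence of the averaged finite-dimensional distributions. This does not give convergence on every measurable subset of $G^\N$.

If the assertion were true, the two laws would agree on shift-invariant sets. This fails even in the Gaussian model. Let the $Y_n$ be independent standard normal variables and let $\beta_n=n^{-1/8}$. By Kolmogorov's variance criterion, almost surely
\[
n^{-3/4}\sum_{i\le n}(Y_i^2-1)\to0,
\qquad
n^{-3/4}\sum_{i\le n}(Z_i^2-1)\to\tfrac43 ,
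\]
and the set of sequences for which this limit is zero is shift-invariant.

\section{Proofs and auxiliary results}\label{sec:proofs}
\noindent
The first lemma bounds the cost of passing from $Y$ to $Z$.

\begin{lemma}\label{lem:tame}
Let $W\subseteq\Theta$ be such that $\rho_n=\sup_{\theta\in W}\max_sf_{\theta,n}(s,\cdot)/f_\theta(s,\cdot)$ is tame, and let $\varepsilon>0$. Then $\P$-a.s., for all large $n$,
\[
p^\nu_\theta(Z_{1:n})\le e^{\varepsilon n}q^\nu_\theta(Z_{1:n})\qquad\text{for all $\theta\in W$ and all $\nu$.}
\]
\end{lemma}

\begin{proof}
Conditioning on $X$ gives $\E\prod_{i=k}^n\rho_i(Z_i)\le\prod_{i=k}^n\kappa_i=O(e^{\varepsilon n/4})$. By Markov's inequality and the Borel--Cantelli lemma, $\prod_{i=k}^n\rho_i(Z_i)\le e^{\varepsilon n/2}$ eventually. The product over $i<k$ is finite, so $\prod_{i=1}^n\rho_i(Z_i)\le e^{\varepsilon n}$ eventually. Now compare the sums defining $p^\nu_\theta$ and $q^\nu_\theta$ term by term.
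\end{proof}

The second lemma separates a wrong parameter from the true one on a single block.

\begin{lemma}\label{lem:aff}
If \textup{(P1)} holds and $\theta\not\sim\theta^*$, then $\int_{G^N}(q^\delta_\theta\,q^\delta_{\theta^*})^{1/2}\dint\lambda^N<1$ for some $N$.
\end{lemma}

\begin{proof}
We begin with a standard fact (cf.\ \cite[Lemma~1]{Ler}). Let $\vartheta\in\Theta$ and let $A\subseteq G^\N$ be measurable and shift-invariant. By the Markov property, $u(s)=\P_\vartheta^{s,Y}(A)$ satisfies $u=P_\vartheta u$. By the maximum principle, $u$ is constant on each closed irreducible class $R$ of $P_\vartheta$. Start the chain from the invariant distribution $\mu_R$ on $R$. The conditional probability of $\{Y\in A\}$ given $(Y_{1:n},X_{n+1})$ is then the constant $u(X_{n+1})$. So this event is independent of every $Y_{1:n}$, hence of itself. Thus the stationary law $\P_\vartheta^{\mu_R,Y}$ is ergodic. By (P1) this applies to $\P^{\pi,Y}_{\theta^*}$.

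Since $\theta\not\sim\theta^*$, for each closed irreducible class $R$ of $P_\theta$ there is a set $B_R$ with $\P_\theta^{\mu_R,Y}(B_R)\ne\P^{\pi,Y}_{\theta^*}(B_R)$. Let $A$ be the shift-invariant set of sequences whose shifts visit each $B_R$ with limiting frequency $\P^{\pi,Y}_{\theta^*}(B_R)$. By Birkhoff's theorem, $\P^{\pi,Y}_{\theta^*}(A)=1$ and $\P_\theta^{\mu_R,Y}(A)=0$ for all $R$. Hence $u(s)=\P_\theta^{s,Y}(A)$ vanishes on the recurrent states. The chain eventually leaves the transient states, so $u=P_\theta^nu\to0$. As $\pi$ is strictly positive, the measures
\[
Q=\sum_{s\in S}\P_\theta^{s,Y},\qquad Q^*=\sum_{s\in S}\P_{\theta^*}^{s,Y}
\]
satisfy $Q(A)=Q^*(A^c)=0$. They have mass $K$ and marginal densities $q_\theta^\delta$ and $q^\delta_{\theta^*}$.

Approximate $A$ in $(Q+Q^*)$-measure by a set $B$ that depends only on the first $N$ coordinates, so that $Q(B)$ and $Q^*(B^c)$ are less than $1/(4K)$. The Cauchy--Schwarz inequality on $B$ and on $B^c$ bounds the integral by
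\[
\sqrt{KQ(B)}+\sqrt{KQ^*(B^c)}<1 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $q=q^\delta_{\theta^*}$ and $p=p^\pi_{\theta^*}$, and fix $\theta\not\sim\theta^*$. By Lemma~\ref{lem:aff} there are $N$ and $c>0$ with $\int(q_\theta^\delta\,q)^{1/2}\dint\lambda^N<e^{-3cN}$. Take $U$ and $M$ from (T) with $\varepsilon=c$.

\smallskip\noindent
\textbf{Decay of the affinity.}
For an open ball $V\subseteq U$ of $\Theta$ centered at $\theta$, let
\[
P_V(s,t)=\sup_{\theta'\in V}P_{\theta'}(s,t),
\qquad
f_V(s,z)=\min\Bigl\{\sup_{\theta'\in V}f_{\theta'}(s,z),\ e^M\bar f(z)\Bigr\}.
\]
Let $r(z_{1:n})$ be the sum defining $q_\theta^\delta(z_{1:n})$ with $P_V,f_V$ in place of $P_\theta,f_\theta$, and put
\[
\alpha_n=\int_{G^n}\sqrt{rq}\dint\lambda^n .
\]
Both $r$ and $q$ are bounded by the integrable function $\prod_{i\le n}Ke^M\bar f(z_i)$. As $V$ shrinks to $\theta$, (P2) and (H3) show that $r$ decreases pointwise to a limit that is at most $q_\theta^\delta$. By dominated convergence we can fix $V$ with $\alpha_N\le e^{-3cN}$.

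Bounding the factor $P_V(x_n,x_{n+1})$ by one gives $r(z_{1:n+l})\le r(z_{1:n})\,r(z_{n+1:n+l})$, and the same holds for $q$. Hence $\alpha_{n+l}\le\alpha_n\alpha_l$, and therefore $\alpha_n=O(e^{-3cn})$.

\smallskip\noindent
\textbf{Change of measure.}
On the set $D_n=\{r\ge e^{-2cn}q,\ p\le e^{cn}q\}\subseteq G^n$ we have $p\le e^{2cn}\sqrt{rq}$. Since $p$ is the density of $Z_{1:n}$,
\[
\P(Z_{1:n}\in D_n)\le e^{2cn}\alpha_n=O(e^{-cn}).
\]
So almost surely $Z_{1:n}\notin D_n$ for large $n$. By (C2), Lemma~\ref{lem:tame} and \eqref{eq:init}, almost surely also $0<p(Z_{1:n})\le e^{cn}q(Z_{1:n})$ for large $n$. It follows that
\begin{equation}\label{eq:r}
r(Z_{1:n})<e^{-2cn}q(Z_{1:n})\qquad\text{for all large $n$, $\P$-a.s.}
\end{equation}

\smallskip\noindent
\textbf{Removal of the truncation.}
Positivity of $q(Z_{1:n})$ forces $\bar f(Z_i)>0$ for $i\le n$. Where $\bar f>0$, each $\theta'\in V$ satisfies $f_{\theta'}\le e^{L_U}\bar f$, and hence $f_{\theta'}\le f_V\,e^{(L_U-M)^+}$. With \eqref{eq:init} this gives
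\[
\sup_{\theta'\in V}\frac{q^\nu_{\theta'}(Z_{1:n})}{q^\nu_{\theta^*}(Z_{1:n})}
\le\frac{r(Z_{1:n})}{\nu_{\min}\,q(Z_{1:n})}\exp\Bigl(\sum_{i=1}^n\bigl(L_U(Z_i)-M\bigr)^+\Bigr).
\]
By \eqref{eq:r} and the choice of $M$,
\begin{equation}\label{eq:sep}
\limsup_{n\to\infty}\frac1n\log\sup_{\theta'\in V}\frac{q^\nu_{\theta'}(Z_{1:n})}{q^\nu_{\theta^*}(Z_{1:n})}\le-c\qquad\P\text{-a.s.}
\end{equation}
Thus, almost surely, $V$ contains no maximizer for large $n$.

For each $j\in\N$, finitely many such balls cover the compact set of parameters at distance at least $1/j$ from $[\theta^*]$. Almost surely the estimator eventually avoids each of these sets, which proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:mle}}]
Keep the notation above and choose $V\subseteq\mathcal E_\theta$. The following inequalities hold at $Z_{1:n}$, almost surely for large $n$. By (C3) and Lemma~\ref{lem:tame}, $p^\nu_{\theta'}\le e^{cn/2}q^\nu_{\theta'}$ for all $\theta'\in V$. Since $\E[q^\nu_{\theta^*}(Z_{1:n})/p(Z_{1:n})]\le1$, Markov's inequality, the Borel--Cantelli lemma and \eqref{eq:init} give
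\[
q^\nu_{\theta^*}\le n^2p\le n^2p^\nu_{\theta^*}/\nu_{\min}.
\]
Hence \eqref{eq:sep} holds for $p^\nu_{\theta'}/p^\nu_{\theta^*}$ with $-c/2$ in place of $-c$, and the same covering argument applies.
\end{proof}

\appendix
\section{Sufficient conditions for (T)}\label{app}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:T}}]
Write $L=L_U$.

\smallskip\noindent
\emph{To (a):} The averages in (T) converge to $\E(L(Y_1)-M)^+$, which tends to zero as $M\to\infty$.

\smallskip\noindent
\emph{To (b):} We use the classical truncation proof of the strong law. The function $\phi(t)=\pi_{\min}^{-1}\sup_{n\ge n_0}\P(L(Z_n)>t)$ is nonincreasing and integrable, and it bounds $\P(L(Z_n)>t\mid X)$ for $n\ge n_0$. Let $\xi_n=\min\{(L(Z_n)-M)^+,n\}$. Since $\sum_n\phi(n)<\infty$, almost surely $\xi_n=(L(Z_n)-M)^+$ for large $n$. Given $X$ the $\xi_n$ are independent, and
\[
\sum_{n\ge n_0}\frac{\E[\xi_n^2\mid X]}{n^2}\le\int_0^\infty2t\,\phi(t)\sum_{n>t}n^{-2}\dint t\le4\int_0^\infty\phi(t)\dint t<\infty .
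\]
Kolmogorov's variance criterion gives $n^{-1}\sum_{i\le n}(\xi_i-\E[\xi_i\mid X])\to0$ almost surely. For $i\ge n_0$ we have $\E[\xi_i\mid X]\le\int_M^\infty\phi(t)\dint t$, which is at most $\varepsilon$ for large $M$.

\smallskip\noindent
\emph{To (c):} Take $k$ and $\kappa_n$ from (C2), and let $n\ge k$. Then $f_{\theta^*,n}(s,\cdot)$ vanishes almost everywhere on $\{f_{\theta^*}(s,\cdot)=0\}$, and $\int f_{\theta^*,n}(s,\cdot)^2/f_{\theta^*}(s,\cdot)\dint\lambda\le\kappa_n$. By the Cauchy--Schwarz inequality,
\[
\P(L(Z_n)>t\mid X_n=s)\le\bigl(\kappa_n\,\P(L(Y_1)>t\mid X_1=s)\bigr)^{1/2}.
\]
Averaging over $s$ with weights $\pi(s)$ and using concavity gives $\P(L(Z_n)>t)\le(\kappa_n\P(L(Y_1)>t))^{1/2}$. Since $\sup_{n\ge k}\kappa_n<\infty$, property (b) follows.
\end{proof}

\end{document}
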